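\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cb}{\chi_{\mathrm{big}}}
\let\leq\leqslant
\let\geq\geqslant

\title{Tetrahedra Need Five Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every tetrahedron $T$ and every positive integer $m$, there is a finite point set in $\R^3$ such that in each of its $4$-colorings some translate of $T$ contains exactly $m$ points, all of one color. Five colors are known to suffice for large $m$, so this determines the number of colors required. We also show that for convex polytopes with $n$ vertices the worst case lies between $n-1$ and $6n$ colors. Thus no fixed number of colors works for all convex polytopes in $\R^3$, whereas three work for all convex bodies in the plane.
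\end{abstract}

\maketitle

\section{Introduction}

A recurring question in discrete geometry is whether points can be colored with few colors so that no region of a prescribed shape is monochromatic. Regions containing only a handful of points can be an obstacle for trivial reasons, so the requirement is usually imposed only on regions containing many points.

Here the regions are the translates of a set $C\subseteq\R^d$. The \emph{big chromatic number} $\cb(C)$ is the least integer $c$ for which there is an $m$ with the following property: every finite set $P\subseteq\R^d$ has a $c$-coloring in which no translate of $C$ containing at least $m$ points of $P$ is monochromatic. If there is no such $c$, then $\cb(C)=\infty$. The threshold $m$ may depend on $C$ but not on $P$. This parameter is invariant under invertible affine maps, so it has the same value for all tetrahedra.

The question also has a \emph{dual} form. A point $p$ lies in $C+x$ exactly when $-x$ lies in $C-p$. Hence $\cb(C)$ is also the number of colors needed for finite families of translates of $C$, if every point that is covered sufficiently often must be covered by two translates of different colors. In particular, $\cb(C)=2$ says that sufficiently thick finite coverings by translates of $C$ split into two coverings.

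We determine $\cb$ for tetrahedra, and find its order of growth for convex polytopes in $\R^3$. Throughout, polytopes are closed and full-dimensional.

\subsection{Previous works.}

The subject began with the work of Pach on decomposing multiple coverings~\cite{Pa80}. We follow the notation of the survey by Dam\'asdi, Keszegh, Pach, P\'alv\"olgyi, and T\'oth~\cite{survey}. Table~\ref{tab:summary} lists the bounds relevant here.

In the plane, two colors suffice for convex polygons~\cite{PT10}, but not for disks~\cite{PP16}. Dam\'asdi and P\'alv\"olgyi proved that three colors suffice for every planar convex body~\cite{DP}. In $\R^4$, no finite number of colors suffices even for an orthant. Indeed, the map $(x,y)\mapsto(x,-x,y,-y)$ turns axis-parallel rectangles into translates of an orthant, and rectangles require unboundedly many colors~\cite{CPST09}.

\begin{table}[ht]
\footnotesize\centering
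\begin{tabular}{|l||c|c|}
\hline
Translates of & previous bounds on $\cb$ & this paper\\
\hline\hline
a convex polygon & $2$~\cite{PT10} & \\
\hline
a disk & $3$~\cite{PP16,DP} & \\
\hline
a planar convex body & at most $3$~\cite{DP} & \\
\hline
a simple polygon, worst case & at least $3$~\cite{PTT05,Pal10} & unbounded\\
\hline\hline
an octant in $\R^3$ & $2$~\cite{KP12} & \\
\hline
a tetrahedron & from $3$~\cite{Pal10} to $5$~\cite{KP14,DP} & $5$\\
\hline
a convex $3$-polytope with $n$ vertices, worst case & at least $3$~\cite{Pal10} & from $n-1$ to $6n$\\
\hline\hline
an orthant in $\R^4$ & $\infty$~\cite{CPST09} & \\
\hline
\end{tabular}
\vspace{2ex}
\caption{\label{tab:summary}The number of colors needed to avoid monochromatic translates with many points.}
\end{table}

In $\R^3$, P\'alv\"olgyi showed that every polytope requires at least three colors~\cite{Pal10}. The upper bound for tetrahedra rests on the following theorem of Keszegh and P\'alv\"olgyi.

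\begin{theorem}[\cite{KP14}]
\label{th:octants}
For every $k$ there is an integer $m_k$ such that every finite point set in $\R^3$ has a $k$-coloring in which each translate of the positive octant containing at least $m_k$ points contains all $k$ colors.
\end{theorem}

Dam\'asdi and P\'alv\"olgyi~\cite{DP} showed how to combine $n$ such colorings, each with $n+1$ colors, into one coloring that leaves none of the corresponding ranges monochromatic. This gives $\cb(C)\leq n+1$ for every \emph{simple} convex polytope $C\subseteq\R^3$ with $n$ vertices, that is, one in which each vertex lies on exactly three facets. For tetrahedra, the possible values were therefore $3$, $4$ and $5$. To our knowledge, no convex polytope in $\R^3$ was known to require more than three colors, and it was open whether some absolute constant bounds $\cb$ for all of them.

\subsection{Our Results.}

\begin{theorem}
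\label{th:tetra}
For every tetrahedron $T$ and every positive integer $m$, there is a finite set $P\subseteq\R^3$ such that in every $4$-coloring of $P$, some translate of $T$ contains exactly $m$ points of $P$, all of the same color. Consequently, $\cb(T)=5$.
\end{theorem}

\begin{theorem}
\label{th:poly}
For every $n\geq4$ there is a convex polytope $Q\subseteq\R^3$ with $n$ vertices and $\cb(Q)\geq n-1$. On the other hand, every convex polytope $C\subseteq\R^3$ with $n$ vertices satisfies $\cb(C)\leq 6n$.
\end{theorem}

The linear growth persists under natural restrictions. It also occurs in the plane once convexity is dropped.

\begin{theorem}
\label{th:more}
For every $t\geq2$, each of the following classes contains a set $C$ with $\cb(C)>t$:
\begin{enumerate}
\item[(a)] centrally symmetric convex polytopes in $\R^3$ with at most $2t+4$ vertices;
\item[(b)] simple convex polytopes in $\R^3$ with at most $6t+4$ vertices;
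\item[(c)] simple polygons in $\R^2$ with $3t+4$ vertices.
\end{enumerate}
\end{theorem}

All the lower bounds come from one self-similar point set, in which each color is defeated by its own corner of $C$. The closest earlier work is P\'alv\"olgyi's construction for two colors and two planar wedges~\cite{Pal10}, which followed the use of trees by Pach, Tardos, and T\'oth~\cite{PTT05}. Lemma~\ref{lem:tree} extends that construction to any number of colors, under a condition on the corners. The main point is that all four corners of a tetrahedron satisfy this condition simultaneously, and so do all but two corners of suitable larger polytopes. The upper bound $6n$ follows the usual approach through planar Delaunay graphs, as in~\cite{Sm07,CK13}.

\section{Proofs}

\subsection{Independent corners.}

By a \emph{cone} we mean a closed convex cone with apex at the origin. A cone $K$ is a \emph{corner} of a set $C$ at a point $q$ if $C$ and $q+K$ coincide in a neighborhood of $q$. The corner of a convex polytope $C$ at a vertex $q$ is the cone generated by $C-q$.

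We call cones $K_1,\ldots,K_t\subseteq\R^d$ \emph{independent} if there are vectors $u_1,\ldots,u_t$ such that
\begin{enumerate}
\item[(I1)] $u_j$ lies in the interior of $K_j$, for every $j$;
\item[(I2)] $u_i\notin K_j$ whenever $i\neq j$;
\item[(I3)] $u_i-u_\ell\notin K_j$ whenever $i\neq\ell$, for every $j$.
\end{enumerate}

\begin{lemma}
\label{lem:tree}
Suppose that $C\subseteq\R^d$ has $t\geq2$ independent corners. Then for every $m\geq1$ there is a finite set $P\subseteq\R^d$ such that in every $t$-coloring of $P$, some translate of $C$ contains exactly $m$ points of $P$, all of the same color. In particular, $\cb(C)>t$.
\end{lemma}

\begin{proof}
Let $K_1,\ldots,K_t$ be the corners, at points $q_1,\ldots,q_t$, and let $u_1,\ldots,u_t$ satisfy (I1)--(I3). As the cones are closed, there is an $\eta>0$ such that these conditions remain true when any vector of length at most $\eta$ is added to $u_j$ in (I1), to $u_i$ in (I2), or to $u_i-u_\ell$ in (I3). Put $U=\max_j\|u_j\|$, and choose $\varepsilon\in(0,1)$ with $2U\varepsilon/(1-\varepsilon)\leq\eta$.

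To each finite word $w=w_1\cdots w_s$ over the alphabet $\{1,\ldots,t\}$ we assign the point
\[
p_w=-\lambda\sum_{r=1}^{s}\varepsilon^{r-1}u_{w_r}.
\]
The empty word is assigned the origin. Choose $\rho>0$ such that, for every $j$, the sets $C$ and $q_j+K_j$ coincide within distance $\rho$ of $q_j$. We take the scaling factor $\lambda>0$ so small that $2\lambda U/(1-\varepsilon)<\rho$. Any two of the points are then at distance less than $\rho$, and hence
\begin{equation}
\label{eq:local}
p_v\in C+(p_w-q_j)\quad\Longleftrightarrow\quad p_v-p_w\in K_j .
\end{equation}

We claim that whenever $w$ is not a prefix of $v$ (in particular $w\neq v$),
\begin{equation}
\label{eq:prefix}
p_v-p_w\in K_j\quad\Longleftrightarrow\quad vj\text{ is a prefix of }w ,
\end{equation}
where $vj$ is the word $v$ followed by the letter $j$. Let $s$ be the length of the longest common prefix of $v$ and $w$. By assumption, $w$ has a further letter $i=w_{s+1}$. If $v$ has length $s$, then
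\[
\frac{p_v-p_w}{\lambda\varepsilon^{s}}=u_i+e,\qquad\text{where }\|e\|\leq\frac{U\varepsilon}{1-\varepsilon}\leq\eta .
\]
By (I1) and (I2), this vector lies in $K_j$ exactly when $i=j$, as claimed. Otherwise $v$ has a further letter $\ell=v_{s+1}\neq i$, and
\[
\frac{p_v-p_w}{\lambda\varepsilon^{s}}=u_i-u_\ell+e,\qquad\text{where }\|e\|\leq\frac{2U\varepsilon}{1-\varepsilon}\leq\eta .
\]
By (I3), this vector is not in $K_j$. Nor is $vj$ a prefix of $w$, so \eqref{eq:prefix} holds in this case too.

Distinct words give distinct points. Indeed, we can name them $v$ and $w$ so that $w$ is not a prefix of $v$. Since $t\geq2$, there is a letter $j$ such that $vj$ is not a prefix of $w$. Then $p_v-p_w\notin K_j$, whereas $0\in K_j$.

Let $W$ be the finite set of words in which every letter occurs at most $m-1$ times, and let $P=\{p_v:v\in W\}$. Consider any coloring of $P$ with the colors $1,\ldots,t$. Start with the empty word, and as long as the current word $v$ belongs to $W$, append to it the color of $p_v$. This process ends with a word $w\notin W$ whose last letter $j$ occurs exactly $m$ times.

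The word $w$ is not a prefix of any word of $W$, and all its proper prefixes belong to $W$. By \eqref{eq:local} and \eqref{eq:prefix}, the points of $P$ in the translate $C+(p_w-q_j)$ are exactly the points $p_v$ for which $vj$ is a prefix of $w$. There is one such point for each occurrence of $j$ in $w$, so there are $m$ of them. By the construction of $w$, all of them have color $j$.
\end{proof}

\subsection{Tetrahedra.}

For upper bounds we use the standard reduction from a polytope to its corners.

\begin{lemma}
\label{lem:grid}
Let $C$ be a convex polytope, and let $K_1,\ldots,K_n$ be the corners at its vertices. Suppose that every finite point set has a $c$-coloring in which no translate of any $K_i$ containing at least $m$ points is monochromatic. Then $\cb(C)\leq c$.
\end{lemma}

\begin{proof}
For $x\in C$, let $q$ be a vertex of the smallest face containing $x$, and let $K$ be the corner at $q$. Every facet through $x$ contains $q$, so $C$ coincides with $q+K$ in some open ball centered at $x$. By compactness, there is a $\delta>0$ such that every set of diameter at most $\delta$ that meets $C$ lies in one of these balls.

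Partition the space into a grid of half-open cubes of diameter $\delta$, and color the points in each cube separately, using the hypothesis. A translate of $C$ meets at most $D$ cubes, where $D$ depends only on $C$, and in each of them it coincides with a translate of some $K_i$. If it contains at least $Dm$ points, then it contains at least $m$ points from one cube, and these do not all have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tetra}]
Identify $\R^3$ with the hyperplane $H=\{x\in\R^4:x_1+x_2+x_3+x_4=0\}$. After an affine transformation we may assume that $T=\{x\in H:x_\ell\geq-1\text{ for all }\ell\}$. The four corners of $T$ are
\[
K_j=\{x\in H:x_\ell\geq0\text{ for all }\ell\neq j\},\qquad j=1,2,3,4 .
\]
Consider the following vectors of $H$:
\[
u_1=(-6,3,2,1),\quad u_2=(3,-6,1,2),\quad u_3=(1,2,-6,3),\quad u_4=(2,1,3,-6).
\]
The $j$th coordinate of $u_j$ is negative and its other coordinates are positive. This gives (I1) and (I2). Up to sign, the differences are
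\begin{align*}
u_1-u_2&=(-9,9,1,-1), & u_2-u_3&=(2,-8,7,-1),\\
u_1-u_3&=(-7,1,8,-2), & u_2-u_4&=(1,-7,-2,8),\\
u_1-u_4&=(-8,2,-1,7), & u_3-u_4&=(-1,1,-9,9).
\end{align*}
Each has two positive and two negative coordinates, while a vector of $K_j$ has at most one negative coordinate. Thus (I3) holds, and Lemma~\ref{lem:tree} with $t=4$ gives the required point set.

For completeness, we recall why five colors suffice, following~\cite{DP}. Each $K_j$ is a linear image of the positive octant. Given a finite point set, Theorem~\ref{th:octants} therefore provides $5$-colorings $\phi_1,\ldots,\phi_4$ such that every translate of $K_j$ with at least $m_5$ points contains all five colors of $\phi_j$. Give each point $p$ a color $\phi(p)\in\{1,\ldots,5\}$ different from $\phi_1(p),\ldots,\phi_4(p)$. For each color $a$, a translate of $K_j$ with at least $m_5$ points contains a point $p$ with $\phi_j(p)=a$, and thus with $\phi(p)\neq a$. No such translate is monochromatic under $\phi$, and Lemma~\ref{lem:grid} gives $\cb(T)\leq5$.
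\end{proof}

\subsection{Polytopes with many vertices.}

For $n\geq4$, let $Q_n$ be the convex hull of the points
\[
q_i=\bigl(81^{\,i},\,-9^{\,i},\,-i\,9^{\,i}\bigr),\qquad i=0,\ldots,n-1 .
\]
For $0\leq j\leq n-1$, define two linear functions
\[
\varphi_j^{\pm}(x,y,z)=9^{-j}x+2y\pm6(z-jy).
\]

\begin{lemma}
\label{lem:Q}
The polytope $Q_n$ is three-dimensional, and each $q_j$ is the unique point of $Q_n$ minimizing $\varphi_j^+$, and also the unique point minimizing $\varphi_j^-$. Moreover, let $K_1,\ldots,K_{n-2}$ be any cones such that $K_j$ contains $Q_n-q_j$ and both $\varphi_j^+$ and $\varphi_j^-$ are nonnegative on $K_j$. Then these cones are independent.
\end{lemma}

\begin{proof}
The sequences $1$, $81^i$, $9^i$ and $i9^i$ form a basis of the solutions of the linear recurrence with characteristic polynomial $(X-1)(X-81)(X-9)^2$. A solution that vanishes for $i=0,1,2,3$ is identically zero. Hence $q_0,q_1,q_2,q_3$ are not coplanar.

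We have
\[
\varphi_j^{\pm}(q_i)=9^{\,i}\bigl(9^{\,i-j}-2\mp6(i-j)\bigr),
\]
and in particular $\varphi_j^\pm(q_j)=-9^j$. Let $s=|i-j|\geq1$, and note that $9^s>2+6s$. If $i>j$, then $\varphi_j^\pm(q_i)>0$. If $i<j$, then $\varphi_j^\pm(q_i)>-9^i(2+6s)>-9^j$. This proves the assertion about minimizers.

Now let $1\leq j\leq n-2$. Since both functions $\varphi_j^\pm$ are nonnegative on $K_j$,
\begin{equation}
\label{eq:thin}
(0,y,z)\in K_j\quad\Longrightarrow\quad |z-jy|\leq y/3 .
\end{equation}
The plane $x=81^j$ strictly separates $q_0$ from $q_{n-1}$, so it contains an interior point $r$ of $Q_n$. The vector $r-q_j$ is nonzero, lies in the interior of $K_j$, and has first coordinate $0$. By \eqref{eq:thin}, its second coordinate is positive. Rescaling it, we obtain an interior vector
\[
u_j=(0,1,\mu_j)\in K_j,\qquad |\mu_j-j|\leq1/3 .
\]
These vectors satisfy (I1). For $i\neq j$ we have $|\mu_i-j|\geq2/3$, so \eqref{eq:thin} gives (I2). For $i\neq\ell$, the difference $u_i-u_\ell$ is a nonzero multiple of $(0,0,1)$, so \eqref{eq:thin} gives (I3).
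\end{proof}

Theorem~\ref{th:octants} does not apply to corners with more than three facets. For these we use a Delaunay graph instead.

\begin{lemma}
\label{lem:planar}
Let $K$ be the corner at a vertex of a convex polytope in $\R^3$, and let $P\subseteq\R^3$ be finite. There is a planar graph on $P$ such that every translate of $K$ containing at least two points of $P$ contains both ends of an edge.
\end{lemma}

\begin{proof}
Write points as $(x,z)\in\R^2\times\R$, choosing coordinates so that the upward vertical direction lies in the interior of $K$ and no two points of $P$ are on a vertical line. Then $K=\{(x,z):z\geq f(x)\}$, where $f\colon\R^2\to\R$ is subadditive and positively homogeneous. For $p=(x_p,z_p)\in P$, put $g_p(x)=z_p-f(x_p-x)$. Thus $p\in(x,z)+K$ if and only if $g_p(x)\geq z$.

At each $x\in\R^2$, list the points of $P$ by decreasing value of $g_p(x)$, breaking ties by a fixed order of $P$. Join two points by an edge if they are the first two in the list at some $x$. If $(x,z)+K$ contains at least two points of $P$, then it contains the first two in the list at $x$. It remains to show that the graph is planar.

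Suppose that $p$ precedes $r$ at $x$, and let $y$ lie on the segment $[x,x_p]$. Homogeneity and subadditivity give
\[
g_p(y)-g_p(x)=f(y-x)\geq f(x_r-x)-f(x_r-y)=g_r(y)-g_r(x),
\]
so $p$ also precedes $r$ at $y$.

Draw each vertex $p$ at $x_p$. Draw each edge $pq$ as $[x_p,x]\cup[x,x_q]$, where $x$ is a position at which $p$ and $q$ come first. Let $pq$ and $rs$ be edges with no common end, drawn through $x$ and $x'$. Then $p$ precedes $r$ everywhere on $[x,x_p]$, and $r$ precedes $p$ everywhere on $[x',x_r]$, so these two segments are disjoint. The same applies to the other three pairs of segments. Hence edges with no common end are drawn as disjoint compact sets, and they remain disjoint when the drawing is slightly perturbed into general position. The Hanani--Tutte theorem~\cite{Tu70} states that a graph is planar if it has a drawing in which any two edges with no common end cross an even number of times. Our graph is therefore planar.
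\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
By Lemma~\ref{lem:Q}, the polytope $Q_n$ has $n$ vertices, and its corners at $q_1,\ldots,q_{n-2}$ are independent. Lemma~\ref{lem:tree} gives $\cb(Q_n)\geq n-1$.

Now let $C$ be any convex polytope in $\R^3$ with $n$ vertices, and let $P$ be finite. Apply Lemma~\ref{lem:planar} to each of the $n$ corners, and let $G$ be the union of the resulting planar graphs. A subgraph of $G$ with $N\geq1$ vertices has fewer than $3nN$ edges, and so has a vertex of degree less than $6n$. Thus $G$ has a proper coloring with $6n$ colors. In this coloring, no translate of any of the corners containing at least two points is monochromatic. Lemma~\ref{lem:grid} gives $\cb(C)\leq6n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:more}]
By Lemma~\ref{lem:tree}, it suffices to find in each class a set with $t$ independent corners. Put $Q=Q_{t+2}$.

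(a) Let $C$ be the convex hull of $Q$ and $(L,0,0)-Q$. It is centrally symmetric and has at most $2t+4$ vertices. Every $\varphi_j^\pm$ has a positive coefficient of $x$. Hence, for large $L$, the point $q_j$ is still the unique minimizer of each of $\varphi_j^\pm$ on $C$. The corners of $C$ at $q_1,\ldots,q_t$ are then independent by Lemma~\ref{lem:Q}.

(b) For $1\leq j\leq t$, choose a linear function $\psi_j$ outside the span of $\varphi_j^+$ and $\varphi_j^-$, and so close to $\varphi_j^+$ that $q_j$ is its unique minimizer on $Q$. The cones
\[
K_j=\{u:\varphi_j^+(u)\geq0,\ \varphi_j^-(u)\geq0,\ \psi_j(u)\geq0\}
\]
are independent by Lemma~\ref{lem:Q}. Intersect all the sets $q_j+K_j$ with a tetrahedron containing $Q$ in its interior. The resulting polytope is defined by $3t+4$ inequalities. At $q_j$, the three inequalities defining $q_j+K_j$ are tight and all others are strict. Shift the bounding planes by small generic amounts, keeping their directions. The polytope becomes simple, and $K_1,\ldots,K_t$ are still among its corners. By Euler's formula, it has at most $2(3t+4)-4=6t+4$ vertices.

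(c) For $1\leq j\leq t$, take the triangle with vertices $(j,0)$, $(2j-\frac13,1)$ and $(2j+\frac13,1)$. These triangles are pairwise disjoint, and together with the rectangle $[0,2t+1]\times[1,2]$ they form a simple polygon with $3t+4$ vertices. Its corner at $(j,0)$ is $\{(x,y):|x-jy|\leq y/3\}$. The vectors $u_j=(j,1)$ satisfy (I1)--(I3).
\end{proof}

\section{Open problems}

Theorem~\ref{th:poly} leaves a constant factor undetermined. Do $n+1$ colors suffice for every convex polytope in $\R^3$ with $n$ vertices, as they do for simple ones? Is there a simple polytope other than the tetrahedron that needs all $n+1$?

For the cube, we know only the earlier bounds $3\leq\cb\leq9$. What is the exact value?

Finally, independent corners are the only obstruction used in this paper. Is $\cb(C)$ bounded by a function of the largest number of independent corners of $C$, when $C$ is a convex polytope in $\R^3$ or a simple polygon in the plane?

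\end{document}
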